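\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{\mathrm{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{On the regularity of curves through the period doubling Cantor sets of area-preserving maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Renormalization explains why the Cantor sets that appear at the accumulation of period doubling have a universal geometry. For area-preserving maps in the Eckmann--Koch--Wittwer universality class, Str\"angberg showed that these sets lie on Lipschitz curves but not on smooth curves.

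We determine what happens between these two statements. No open piece of the Cantor set lies on a quasiarc, and in particular none lies on a bi-Lipschitz arc or a Lipschitz graph. The invariant measure behaves differently. There is a universal exponent $r_*\in(1.01,1.38)$ such that embedded $C^r$ arcs carry arbitrarily nearly all of the measure if $r<r_*$, while every regular $C^r$ curve is a null set if $r>r_*$. Finally, if the velocity is allowed to vanish, the whole set lies on an injective $C^r$ curve for $r<1/d$ and on no $C^r$ curve for $r>1/d$, where $d\in(1/3,0.393]$ is its upper box dimension.
\end{abstract}

\section{Introduction}

Feigenbaum \cite{F} and Coullet and Tresser \cite{TC} discovered that period doubling cascades of interval maps obey universal scaling laws, and they proposed a hyperbolic fixed point of a renormalization operator as the explanation. A map at the end of such a cascade has an invariant Cantor set, on which it acts as the dyadic adding machine. For a map of the plane one can ask whether this set is still one-dimensional in a geometric sense, that is, how regular a curve through it can be.

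For strongly dissipative H\'enon-like maps the question was studied by de Carvalho, Lyubich and Martens \cite{CLM}, who proved that the Cantor set lies on no smooth curve. Lyubich and Martens \cite{LM} showed that it lies on a rectifiable curve. They also found that the one-dimensional geometry survives at most places with respect to the invariant measure, a phenomenon they call probabilistic universality.

Area-preserving maps form a different universality class. Its renormalization fixed point was constructed with computer assistance by Eckmann, Koch and Wittwer \cite{EKW}. Gaidashev and Johnson \cite{GJ09} constructed the invariant Cantor sets, and Gaidashev, Johnson and Martens \cite{GJM} proved that they are rigid. The work closest to ours is that of Str\"angberg \cite{S}. He proved that each of these sets lies on a Lipschitz curve and, for maps in the local stable manifold, that it carries no continuous invariant line field and lies on no smooth curve. Gaidashev and Lilja \cite{GL} later showed that bounded and unbounded geometry both occur with positive measure. These results do not say whether the set lies on a Lipschitz graph or a bi-Lipschitz arc, nor how much of it a smooth curve can contain.

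In this paper we answer both questions, for every map in the universality class. The Cantor set lies on no quasiarc, even locally. Nevertheless it has a tangent line at almost every point, and smooth arcs carry almost all of its measure up to a critical degree of smoothness, above which they carry none. We also find the critical smoothness of a parametrized curve through the whole set. We do not decide what happens exactly at the two critical exponents.

Several of the ideas have precedents. Producing long progressions from near overlaps is the method of Fraser, Henderson, Olson and Robinson \cite{FHOR} for self-similar sets; here the overlaps come from reversibility. The results on the measure combine a negative moment estimate, of the kind used for random matrix products by Guivarc'h \cite{Gu}, with a counting argument in the spirit of Kaufman's projection theorem \cite{K}. The link between box dimension and H\"older parametrizations is studied in \cite{BK}, and the bound on critical values that we need is a simple case of Yomdin's \cite{Y}. Besides known computer-assisted bounds on the fixed point, the only substantial numerical input is a table of 24 evaluations of an elementary function, which is given in full.

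\subsection{Structure of the paper}

Section 2 recalls the renormalization scheme and the results we quote, and ends with the three main theorems. Section 3 contains the estimates on the renormalization microscope. Smooth curves are constructed in Section 4. Quasiarcs are excluded in Section 5, and Section 6 shows that the exponents of Section 4 cannot be improved.

\section{Area-preserving renormalization}

We consider real analytic, exact symplectic twist maps $F$ that are reversible: $T\circ F\circ T=F^{-1}$ for $T(x,y)=(x,-y)$. Such a map has the form
\begin{equation}\label{eq:gen}
 F\colon (x,-s(X,x))\mapsto (X,s(x,X)),\qquad s_1(x,X)=s_1(X,x),
\end{equation}
where subscripts denote partial derivatives. The renormalization operator of \cite{GJM} is
\[ RF=\psi_0[F]^{-1}\circ F^2\circ\psi_0[F],\qquad \psi_0[F](x,y)=(\lambda_Fx+p_F,\mu_Fy), \]
with $\lambda_F,\mu_F,p_F$ depending analytically on $F$. We put $\psi_1[F]=F\circ\psi_0[F]$. The operator has a hyperbolic fixed point $F_*$. The \emph{universality class} $W^s$ consists of the maps with $R^nF\to F_*$, in the sense that the generating functions converge uniformly on a complex bidisk.

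After a horizontal translation, which we apply to all maps, $F_*$ is the fixed point of \cite{EKW}; see \cite[Lemma 11]{S}. Then $\psi_0[F_*]=\Lambda$, where $\Lambda(x,y)=(\lambda x,\mu y)$. From now on $s$ is the generating function of $F_*$. There is a symmetric analytic function $z=z(x,X)$ such that
\begin{equation}\label{eq:fixed}
 \mu s(x,X)=s(z,\lambda X),\qquad s(\lambda x,z)+s(\lambda X,z)=0
\end{equation}
for $|x|,|X|<1.75$, and $s(1,0)=0$, $s_1(1,0)=1$, $z(0,1)=1$.

By \cite[Section 3]{GJM}, each $F\in W^s$ has an invariant Cantor set $\OO_F$. There is a homeomorphism $\pi_F\colon\{0,1\}^{\mathbb N}\to\OO_F$ which conjugates the adding machine to $F$ and satisfies
\begin{equation}\label{eq:coding}
 \pi_F(iw)=\psi_i[F](\pi_{RF}(w)),\qquad i\in\{0,1\}.
\end{equation}
The unique invariant probability measure $\nu_F$ on $\OO_F$ is the image of the uniform Bernoulli measure. Probabilities and expectations always refer to independent uniform letters. We write $w|n=w_1\dots w_n$. The \emph{piece} $\OO_{w|n}$ of level $n$ is the image under $\pi_F$ of the sequences that begin with $w|n$. The \emph{tip} is $\pi_F(00\dots)$; for $F_*$ it is the origin. We abbreviate $\OO_*=\OO_{F_*}$.

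We quote two results. The first is rigidity; see also the formulation in \cite[Section 3]{GL}.

\begin{theorem}[Theorem 4.1 and Lemma 4.2 of \cite{GJM}]\label{thm:rigidity}
For every $F\in W^s$ the conjugacy $\pi_F\circ\pi_{F_*}^{-1}\colon\OO_*\to\OO_F$ is a $C^{1+\alpha}$ diffeomorphism for some $\alpha>0$. In particular it is bi-Lipschitz.
\end{theorem}

The second collects computer-assisted bounds. As is customary, we regard the computations in \cite{EKW,Ga,GJ16} as describing one and the same fixed point.

\begin{theorem}[\cite{EKW}, as stated in Theorem 1 of \cite{GJ16}, and \cite{Ga}]\label{thm:bounds}
The scalings satisfy
\[ -0.24887681\le\lambda\le-0.24887376,\qquad 0.061107811\le\mu\le0.061112465 . \]
Let $P(X,x)=10^{-7}\sum c_{ij}X^ix^j$, where the $c_{ij}$ are
\[
\begin{array}{c|rrrrrrr}
 & i=0&1&2&3&4&5&6\\ \hline
j=0&10000000&-10276196&293664&-18766&1407&-119&11\\
1&-2429624&587327&-59371&6093&-647&70&-8\\
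2&-8776475&-56298&9140&-1333&184&-25&3\\
3&-14679&5627&-1294&245&-42&7&-1
\end{array}
\]
Then $s(X,x)/s(0,0)-P(X,x)=\sum\varepsilon_{ij}X^ix^j$ with $\sum|\varepsilon_{ij}|\,1.75^{i+j}\le0.0038$.
\end{theorem}

The polynomial is the one tabulated in \cite[Section 5]{Ga}, rounded to seven decimals. The remark after the main theorem of \cite{Ga} bounds the error by $0.003686$, and our rounding adds less than $0.00004$.

For non-integer $r$, the symbol $C^r$ denotes the usual H\"older class. A curve is \emph{regular} if its derivative never vanishes. An arc in a metric space has \emph{$C$-bounded turning} if the subarc between any two of its points $p,q$ has diameter at most $C|p-q|$. A \emph{quasiarc} is a planar arc of bounded turning. Embedded regular $C^1$ arcs, Lipschitz graphs over compact intervals, and bi-Lipschitz arcs are all quasiarcs. An embedding $f$ is \emph{quasisymmetric} if
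\[ \frac{|f(p)-f(q)|}{|f(p)-f(q')|}\le\vartheta\Big(\frac{|p-q|}{|p-q'|}\Big) \]
for all distinct $p,q,q'$ and some homeomorphism $\vartheta$ of $[0,\infty)$.

Our main results are the following three theorems.

\begin{theorem}\label{thm:quasiarc}
Let $F\in W^s$. No nonempty relatively open subset of $\OO_F$ is contained in a quasiarc, or even embeds quasisymmetrically in a metric arc of bounded turning. Consequently, no such subset is covered by countably many quasiarcs.
\end{theorem}

\begin{theorem}\label{thm:measure}
There is a constant $r_*$ with $1.01<r_*<1.38$ such that the following holds for every $F\in W^s$.
\begin{enumerate}
\item[(a)] The set $\OO_F$ has a tangent line at $\nu_F$-almost every point. If $1\le r<r_*$ and $\epsilon>0$, there is an embedded regular $C^r$ arc $\Gamma$ with $\nu_F(\Gamma)>1-\epsilon$.
\item[(b)] If $r>r_*$, then $\nu_F(\Gamma)=0$ for every regular $C^r$ curve $\Gamma$.
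\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:param}
The upper box dimension $d$ of $\OO_F$ is the same for all $F\in W^s$, and $1/3<d\le0.393$.
\begin{enumerate}
\item[(a)] There is an injective curve $\gamma\colon[0,1]\to\R^2$ that contains $\OO_F$ and is $C^r$ for every $r<1/d$.
\item[(b)] If $r>1/d$, no $C^r$ map $[0,1]\to\R^2$ has an image containing $\OO_F$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:quasiarc} strengthens \cite[Theorem 6]{S} from smooth curves to quasiarcs. Theorem \ref{thm:param} strengthens \cite[Theorem 5]{S} from a Lipschitz curve to an injective $C^{2.5}$ curve, and shows that $C^3$ is impossible. The constant in Theorem \ref{thm:measure} is the ratio $r_*=\chi_2/\chi_1$ of the two contraction exponents defined in Section 3. The tangent lines form a measurable invariant line field, although by \cite{S} the fixed point has no continuous one.

\section{Estimates for the renormalization microscope}

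This section concerns only $F_*$. We use the coordinates $(x,X)$, in which $\psi_0$ and $\psi_1$ turn out to be almost affine. Put
\[ J=[-0.251,0.063],\quad I=[0.98,1.005],\quad Q_0=J\times I,\quad Q_1=I\times J,\quad Q=Q_0\cup Q_1 . \]
Let $\omega=s_1$ and $t=\mu/|\lambda|$. Then $0.24553\le t\le0.24556$.

\begin{lemma}\label{lem:omega}
On $Q$ we have $\omega>0$ and $\max\omega\le1.018\min\omega$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $(X,x)\in I\times J$. On this rectangle $P_{11}$ and $P_{12}$ are positive: each has constant term larger than $0.058$, and its other terms add up to less than $0.03$ in absolute value. So $-P_1$ lies between its values at $(1.005,0.063)$ and $(0.98,-0.251)$, which are $0.97072\dots$ and $0.98746\dots$.

Consider the functions $iX^{i-1}x^j/1.75^{i+j}$. Each is at most $0.66$ in absolute value. Its oscillation is at most $0.04$ if $j=0$, at most $0.66\cdot0.314/1.75<0.12$ if $j=1$, and at most $0.03$ if $j\ge2$. By Theorem \ref{thm:bounds}, the function $-\omega/s(0,0)$ is therefore at least $0.9707-0.66\cdot0.0038>0.968$. Its oscillation is at most $0.0168+0.12\cdot0.0038<0.018\cdot0.968$. Finally, $\omega(1,0)=1>0$.
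\end{proof}

Thus $\Theta(x,X)=(x,-s(X,x))$ is an analytic diffeomorphism near $Q$, with Jacobian $-\omega$. By \eqref{eq:gen} and \eqref{eq:fixed}, the maps $\varphi_i=\Theta^{-1}\circ\psi_i[F_*]\circ\Theta$ are
\[ \varphi_0(x,X)=(\lambda x,z(x,X)),\qquad \varphi_1(x,X)=(z(x,X),\lambda X). \]

\begin{lemma}\label{lem:hexagon}
The map $\varphi_i$ sends $Q$ into the interior of $Q_i$. At every point of $Q$ the pair $(z_1,z_2)/|\lambda|$ belongs to the hexagon
\[ \mathcal H=\{(a,b):\ 0.241\le a,b\le0.25,\ |a-b|\le0.0045\}. \]
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:fixed} and using the symmetry of $z$ and $\omega$ gives
\begin{equation}\label{eq:z}
 z_1=\mu\,\frac{\omega}{\omega\circ\varphi_1},\qquad z_2=\mu\,\frac{\omega}{\omega\circ\varphi_0}.
\end{equation}
Both $\lambda I$ and $\lambda J$ lie in the interior of $J$. So at any point of $Q$ where $z\in I$, Lemma \ref{lem:omega} shows that $z_1/|\lambda|$ and $z_2/|\lambda|$ lie in $[t/1.018,1.018t]$ and differ by at most $0.018t$. The pair is then in $\mathcal H$, and $0<z_1,z_2<0.0623$.

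Now follow a segment in $Q_0$ starting at $(0,1)$, where $z=1$. As long as $z\in I$ we have
\[ -0.0623\cdot0.271\le z-1\le0.0623\cdot0.068 , \]
so $z$ stays in the interior of $I$. By continuity this holds on all of $Q_0$, and by symmetry on $Q_1$.
\end{proof}

The tip has coordinates $(0,1)\in Q_0$, so by \eqref{eq:coding} the set $\Theta^{-1}(\OO_*)$ is the attractor of $\varphi_0,\varphi_1$ in $Q$. In this section and the next we denote it by $\OO_*$ as well. Suppose that $p,q$ lie in the same rectangle $Q_i$ and $p-q=(u,v)$. Averaging $\D z$ over the segment from $q$ to $p$, we find $(a,b)\in\mathcal H$ with
\begin{equation}\label{eq:secant}
 \varphi_0(p)-\varphi_0(q)=\lambda(u,-h),\qquad \varphi_1(p)-\varphi_1(q)=\lambda(-h,v),\qquad h=au+bv .
\end{equation}
The same formulas hold for tangent vectors. In particular $\|\D\varphi_i\|\le|\lambda|$ in the maximum norm.

For a word $w$ of length $n$, let $\varphi_w=\varphi_{w_1}\circ\dots\circ\varphi_{w_n}$ and $\ell_w=\max_Q\|\D\varphi_w\|$, now in the Euclidean norm. These numbers are submultiplicative. Define the \emph{contraction exponents} by
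\[ \chi_1=-\lim_{n\to\infty}\frac1n\,\E\log\ell_{w|n},\qquad \chi_1+\chi_2=-\log|\lambda\mu| , \]
and put $\chi=\chi_2-\chi_1$ and $r_*=\chi_2/\chi_1$. By Kingman's theorem, $\ell_{w|n}=e^{-n\chi_1+o(n)}$ for almost every $w$.

\begin{lemma}\label{lem:positive}
We have $\E\,\ell_{w|n}\le C\cdot0.171^n$. For $0<\delta<1$ the set $\OO_*$ can be covered by $C\delta^{-0.393}$ sets of diameter $\delta$.
\end{lemma}

\begin{proof}
For a word $w$ of length $n$, let $U_w,V_w,W_w$ be the maxima of $|u|,|v|,|u+v|$ over all vectors $(u,v)=\lambda^{-n}\D\varphi_w(\zeta)e$ with $\zeta\in Q$ and $|e|=1$. By \eqref{eq:secant},
\[ U_{0w}\le U_w,\qquad V_{0w}\le0.2455W_w+0.0045(U_w+V_w),\qquad W_{0w}\le0.759U_w+0.25V_w . \]
The same bounds hold for $1w$ with $U$ and $V$ interchanged. Hence $Y=U+V+0.36W$ satisfies
\[ Y_{0w}+Y_{1w}\le1.009\cdot1.36\,(U_w+V_w)+0.491W_w\le1.373\,Y_w . \]
The first claim follows because $1.373|\lambda|/2<0.171$.

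Since $2\cdot0.171^{0.393}<1$, Jensen's inequality shows that the sum of $\ell_w^{0.393}$ over all finite words converges. So at most $C\delta^{-0.393}$ words have $\ell_w>\delta$. The minimal words with $\ell_w\le\delta$ are one-letter extensions of these. For them the sets $\varphi_w(Q_0)$ and $\varphi_w(Q_1)$ have diameter at most $\delta$, and together they cover $\OO_*$.
\end{proof}

Next we bound the probability that two points are brought unusually close together. Let $g$ be the piecewise linear function on $[-1,1]$ with the nodes
\[
\begin{array}{c|cccccccc}
\rho&-1&-0.5&-0.43&-0.21&0&0.2&0.32&1\\ \hline
g(\rho)&0.6&0.95&0.81&1&0.315&0.77&0.66&1.79
\end{array}
\]
Define $N$ on $\R^2\setminus\{0\}$ by $N(u,v)=N(v,u)=|u|\,g(v/u)$ for $|v|\le|u|$. This function is even, homogeneous of degree one, and comparable to a norm.

\begin{lemma}\label{lem:gauge}
If $(u,v)\ne0$, $(a,b)\in\mathcal H$ and $h=au+bv$, then
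\[ N(u,-h)^{-3/4}+N(-h,v)^{-3/4}\le3.34\,N(u,v)^{-3/4}. \]
\end{lemma}

\begin{proof}
By symmetry and homogeneity we may take $(u,v)=(1,\rho)$ with $|\rho|\le1$. Then $(\rho,h)$ lies in the region
\[
\begin{aligned}
0.241+0.2455\rho&\le h\le0.25+0.2455\rho&&(-1\le\rho\le0),\\
0.241(1+\rho)&\le h\le0.25(1+\rho)&&(0\le\rho\le1).
\end{aligned}
\]
Put $N_1=N(1,-h)$ and $N_2=N(-h,\rho)$. We must show that
\[ S=(g(\rho)/N_1)^{3/4}+(g(\rho)/N_2)^{3/4}\le3.34 . \]

The function $g$ has concave corners at $-0.5$, $-0.21$, $0.2$ and convex corners at $-0.43$, $0$, $0.32$. Along the diagonal $u=v$ the corner of $N$ is concave, because the last slope of $g$ exceeds $g(1)/2$. Hence $N$ is concave on each sector between consecutive lines on which $v/u$ or $u/v$ belongs to $\{-1,-0.43,0,0.32\}$.

The twelve lines in Table \ref{tab} cut the region into convex polygons. On each polygon, both $(1,-h)$ and $(-h,\rho)$ stay in a single such sector, and $g(\rho)$ is convex. So $N_1$ and $N_2$ are concave there. The function $(N_1^{-3/4}+N_2^{-3/4})^{-4/3}$ is concave and increasing in $(N_1,N_2)$. Therefore
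\[ (N_1^{-3/4}+N_2^{-3/4})^{-4/3}-3.34^{-4/3}g(\rho) \]
is concave on each polygon, and it is nonnegative exactly where $S\le3.34$. It thus suffices to check the vertices. These are the endpoints of the twelve segments in which the lines meet the region. Table \ref{tab} lists them all, and in every case $S<3.337$.
\end{proof}

\begin{table}[ht]
\centering\small
$\begin{array}{l|rr|ccc|c}
\text{line}&\rho&h&g(\rho)&N_1&N_2&S\\ \hline
\rho=-1&-1&-0.0045&0.6000&0.3252&0.3297&3.150\\
 &-1&0.0045&0.6000&0.3297&0.3252&3.150\\
h=0&-0.9817&0&0.6128&0.3150&0.3092&3.318\\
 &-1&0&0.6000&0.3150&0.3150&3.243\\
\rho=-0.5&-0.5&0.1183&0.9500&0.7007&0.3683&3.292\\
 &-0.5&0.1273&0.9500&0.7301&0.3600&3.289\\
h=-0.32\rho&-0.4262&0.1364&0.8133&0.7598&0.2813&3.270\\
 &-0.4421&0.1415&0.8342&0.7765&0.2918&3.254\\
\rho=-0.21&-0.21&0.1894&1.0000&0.9330&0.3417&3.291\\
 &-0.21&0.1984&1.0000&0.9623&0.3567&3.196\\
\rho=-0.32h&-0.0715&0.2234&0.5482&0.9884&0.1475&3.320\\
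 &-0.0742&0.2318&0.5569&0.9812&0.1530&3.290\\
\rho=0&0&0.241&0.3150&0.9732&0.0759&3.336\\
 &0&0.25&0.3150&0.9655&0.0788&3.260\\
\rho=0.43h&0.1156&0.2689&0.5780&0.9492&0.2178&2.769\\
 &0.1204&0.2801&0.5890&0.9394&0.2269&2.750\\
\rho=0.2&0.2&0.2892&0.7700&0.9316&0.2360&3.295\\
 &0.2&0.3&0.7700&0.9223&0.2500&3.198\\
h=\rho&0.3175&0.3175&0.6623&0.9071&0.1905&3.336\\
 &0.3333&0.3333&0.6822&0.8935&0.2000&3.327\\
h=0.43&0.7842&0.43&1.4314&0.8100&0.7185&3.210\\
 &0.72&0.43&1.3247&0.8100&0.6350&3.182\\
\rho=1&1&0.482&1.7900&0.9140&0.9140&3.311\\
 &1&0.5&1.7900&0.9500&0.9500&3.216
\end{array}$
\caption{The vertices in Lemma \ref{lem:gauge}. Each entry is computed at the exact vertex and then rounded.}\label{tab}
\end{table}

\begin{corollary}\label{cor:negative}
Let $\beta=1.67\,t^{3/8}$, so that $\log\beta<-0.0137$. If $p\ne q$ lie in the same rectangle $Q_i$, then
\begin{equation}\label{eq:negative}
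 \E\,|\varphi_{w|m}(p)-\varphi_{w|m}(q)|^{-3/4}\le C\beta^me^{\frac38m(\chi_1+\chi_2)}|p-q|^{-3/4}.
\end{equation}
Moreover,
\begin{equation}\label{eq:exponents}
 1.766\le\chi_1\le2.075,\qquad 0.0365\le\chi\le0.654,\qquad 1.01<r_*<1.38 .
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:secant} and Lemma \ref{lem:gauge}, applying a random $\varphi_i$ multiplies the expectation of $N(p-q)^{-3/4}$ by at most $1.67|\lambda|^{-3/4}=\beta|\lambda\mu|^{-3/8}$. The two images again lie in a common rectangle, so we can iterate. This gives \eqref{eq:negative}.

Since $|\varphi_w(p)-\varphi_w(q)|\le\ell_w|p-q|$, Jensen's inequality and \eqref{eq:negative} give $\frac34\chi_1\le\log\beta+\frac38(\chi_1+\chi_2)$. Hence $\chi\ge-\frac83\log\beta\ge0.0365$. Lemma \ref{lem:positive} gives $\chi_1\ge-\log0.171>1.766$. The other bounds follow from $\chi_1+\chi_2\le4.186$.
\end{proof}

In particular $\chi_1<\chi_2<2\chi_1$, which we use repeatedly.

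\section{Existence of smooth curves}

We first prove Theorem \ref{thm:measure}(a). The idea is that a typical piece of level $n$ has length about $e^{-n\chi_1}$ and width at most about $e^{-n\chi_2}$. The difficulty is that its two halves might lie side by side, so that very short secants point across the piece. We use \eqref{eq:negative} to show that at almost every point this eventually stops happening.

Fix $F\in W^s$ and let $\varphi^{(j)}_i=\Theta^{-1}\circ\psi_i[R^{j-1}F]\circ\Theta$. By the implicit function theorem, these maps converge to $\varphi_i$ uniformly on a complex neighbourhood of $Q$. By \eqref{eq:coding}, $\OO_F$ is a finite disjoint union of analytic diffeomorphic copies of $\OO_{R^jF}$, and $\nu_F$ decomposes accordingly. In the proof of Theorem \ref{thm:measure} we may therefore replace $F$ by $R^jF$ with $j$ large. By Lemma \ref{lem:hexagon} we can then assume the following for all $j$.
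\begin{itemize}
\item $\varphi_i^{(j)}(Q)\subset Q_i$.
\item On a fixed complex neighbourhood of $Q$, the derivative of $\varphi_i^{(j)}$ is at most $1/2$ in the maximum norm, and its second derivative is uniformly bounded.
\item $\Theta^{-1}(\OO_{R^jF})\subset Q$.
\end{itemize}
The last item holds because the tips of $R^jF$ converge to the tip of $F_*$, and the images of tips are dense by \eqref{eq:coding}. We work in the chart $\Theta$ and drop it from the notation. Uniform contraction shows that $\pi_{R^jF}\to\pi_{F_*}$ uniformly. Since $\psi_i[R^{j-1}F]$ has a constant Jacobian $\delta_j$, we have
\begin{equation}\label{eq:jac}
 (\omega\circ\varphi_i^{(j)})\det\D\varphi_i^{(j)}=\delta_j\,\omega,\qquad \delta_j\to\lambda\mu .
\end{equation}

For an infinite word $w$ put $\Phi_{j,n}=\varphi^{(j+1)}_{w_{j+1}}\circ\dots\circ\varphi^{(n)}_{w_n}$. An \emph{orbit} is a sequence $\zeta_j=\Phi_{j,n}(\zeta_n)$, $0\le j\le n$, with $\zeta_n\in Q$. Below, terms $o(n)$ depend on $F$ and $w$ only. In particular they are uniform in $j$ and in the orbits.

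\begin{lemma}\label{lem:length}
For almost every $w$ we have $\max_Q\|\D\Phi_{j,n}\|\le e^{-(n-j)\chi_1+o(n)}$. Moreover, any two orbits satisfy $|\zeta_j-\zeta_j'|\le e^{-(n-j)\chi_1+o(n)}$.
\end{lemma}

\begin{proof}
Cut $w$ into consecutive blocks $w^1,w^2,\dots$ of a fixed length $k$. For all large $b$, the composition along the $b$-th block has derivative at most $2\ell_{w^b}$ on $Q$. Let $c_k=\E\log(2\ell_{w|k})$. By the law of large numbers, $\sum_{b\le B}\log(2\ell_{w^b})=Bc_k+o(B)$. Subtracting two such sums gives $\log\|\D\Phi_{j,n}\|\le(n-j)c_k/k+o(n)$. Since $c_k/k\to-\chi_1$, the first claim follows. For the second, apply it to $\Phi_{j,n-1}$ on the convex set $Q_{w_n}$, which contains $\zeta_{n-1}$ and $\zeta'_{n-1}$.
\end{proof}

\begin{lemma}\label{lem:area}
Let $w$ be as in Lemma \ref{lem:length} and let $(\zeta_j)$ be an orbit. Suppose that each of $(\xi_j)$ and $(\xi_j')$ is either the difference of two orbits or of the form $\D\Phi_{j,n}(\zeta_n)e$ with $|e|=1$. Then
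\begin{align}
 |\xi_{j-1}-\D\varphi^{(j)}_{w_j}(\zeta_j)\xi_j|&\le e^{-2(n-j)\chi_1+o(n)},\label{eq:taylor}\\
 |\det(\xi_j,\xi_j')|&\le e^{-(n-j)(\chi_1+\chi_2)+o(n)}.\label{eq:area}
\end{align}
\end{lemma}

\begin{proof}
The first estimate is trivial for $j=n$. For $j<n$ all the points involved lie in one rectangle, and it follows from Taylor's formula and Lemma \ref{lem:length}.

Put $D_j=\omega(\zeta_j)\det(\xi_j,\xi'_j)$. By \eqref{eq:jac}, \eqref{eq:taylor} and Lemma \ref{lem:length},
\[ |D_{j-1}|\le|\delta_j|\,|D_j|+e^{-3(n-j)\chi_1+o(n)} . \]
A product of $k$ consecutive factors $|\delta_i|$ with $i\le n$ equals $e^{-k(\chi_1+\chi_2)+o(n)}$. Since $3\chi_1>\chi_1+\chi_2$, iterating from $j=n$ gives \eqref{eq:area}.
\end{proof}

\begin{proposition}\label{prop:separation}
For almost every $w$, the point $p=\pi_F(w)$ satisfies $|p-q|=e^{-n\chi_1+o(n)}$ uniformly for $q\in\OO_{w|n}\setminus\OO_{w|(n+1)}$.
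\end{proposition}

\begin{proof}
The upper bound is contained in Lemma \ref{lem:length}. By Theorem \ref{thm:rigidity} it suffices to prove the lower bound for $F=F_*$. Shifting the index, let $q\in\OO_{w|(n+1)}\setminus\OO_{w|(n+2)}$. Let $(p_j)$ and $(q_j)$ be the orbits in $\OO_*$ with $p_0=p$ and $q_0=q$, and put $\Delta_j=p_j-q_j$. The points $p_n,q_n$ lie in the same rectangle but in different pieces of level two. So $|\Delta_n|\ge c$ for a constant $c>0$.

Fix $0<\epsilon<1$, and put $m=\lceil\epsilon n\rceil$ and $\eta=0.001$. We first show that almost surely, for all large $n$ and all such $q$,
\begin{equation}\label{eq:escape}
 |\Delta_{n-m}|\ge e^{-m(\chi_2-\eta)} .
\end{equation}
By Lemma \ref{lem:positive}, $\OO_*$ has an $e^{-m\chi}$-dense subset $\mathcal N$ with at most $Ce^{0.393m\chi}$ points. Let $w'=w_{n-m+1}\dots w_n$. Let $B_n$ be the event that some $q'\in\mathcal N$, in the same rectangle as $p_n$ and at distance at least $c/2$ from it, satisfies
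\[ |\varphi_{w'}(p_n)-\varphi_{w'}(q')|\le2e^{-m(\chi_2-\eta)} . \]
The point $p_n$ depends only on the letters after $w_n$, so it is independent of $w'$. By \eqref{eq:negative}, Markov's inequality and \eqref{eq:exponents}, the probability of $B_n$ is at most
\[ Ce^{0.393m\chi}\,\beta^me^{\frac38m(\chi_1+\chi_2)}\,e^{-\frac34m(\chi_2-\eta)}
 =Ce^{m(\log\beta+0.018\chi+0.75\eta)}\le Ce^{-0.001m}. \]
By the Borel--Cantelli lemma, almost surely only finitely many $B_n$ occur. By Lemma \ref{lem:length}, also $\ell_{w'}\le e^{-m(\chi_1-\eta)}$ for large $n$. For the point $q'\in\mathcal N$ nearest to $q_n$ we then have $|\varphi_{w'}(q_n)-\varphi_{w'}(q')|\le e^{-m(\chi_2-\eta)}$. So if \eqref{eq:escape} failed, $B_n$ would occur. This proves \eqref{eq:escape}.

We now show that during the remaining $n-m$ steps $\Delta_j$ contracts at the slow rate. Choose $\zeta_n\in Q$ and a unit vector $e$ with $|\D\varphi_{w|n}(\zeta_n)e|=\ell_{w|n}$, and let $E_j=\D\Phi_{j,n}(\zeta_n)e$. Lemma \ref{lem:length} bounds $|E_j|$ from above, and $\ell_{w|n}\le\ell_{w|j}|E_j|$ bounds it from below. Together they give
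\[ |E_j|=e^{-(n-j)\chi_1+o(n)} . \]
Write $\Delta_j=\alpha_jE_j+\Delta_j^\perp$ with $\Delta_j^\perp$ orthogonal to $E_j$. By \eqref{eq:area}, $|\Delta_j^\perp|\le e^{-(n-j)\chi_2+o(n)}$. By \eqref{eq:taylor} and $\chi_2<2\chi_1$, it follows that $|\Delta_{j-1}-\alpha_jE_{j-1}|\le e^{-(n-j)\chi_2+o(n)}$. Hence $|\alpha_{j-1}-\alpha_j|\le e^{-(n-j)\chi+o(n)}$, and summing gives
\[ |\alpha_0-\alpha_{n-m}|\le e^{-m\chi+o(n)} . \]
On the other hand, \eqref{eq:escape} and the bound on $\Delta^\perp_{n-m}$ give $|\alpha_{n-m}|\ge e^{-m\chi+\eta m-o(n)}$. Since $m\ge\epsilon n$, we get $|\alpha_0|\ge e^{-m\chi}$ for large $n$. Thus
\[ |p-q|\ge|\alpha_0|\,|E_0|\ge e^{-n\chi_1-\epsilon n\chi-o(n)} . \]
Letting $\epsilon\to0$ along a sequence completes the proof.
\end{proof}

\begin{corollary}\label{cor:dim}
The measure $\nu_F$ has local dimension $\log2/\chi_1$ almost everywhere. The upper box dimension $d$ of $\OO_F$ does not depend on $F$, and $1/3<d\le0.393$.
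\end{corollary}

\begin{proof}
For almost every $w$, the piece $\OO_{w|n}$ has measure $2^{-n}$ and lies between the intersections of $\OO_F$ with two balls about $\pi_F(w)$ of radii $e^{-n\chi_1+o(n)}$. This gives the local dimension, so $d\ge\log2/2.075>1/3$. The rest follows from Theorem \ref{thm:rigidity} and Lemma \ref{lem:positive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}(a)]
Let $w$ be as in Lemma \ref{lem:length} and Proposition \ref{prop:separation}. Put $p=\pi_F(w)$ and $A_n=\OO_{w|n}\setminus\OO_{w|(n+1)}$. For $q,q'\in A_n\cup A_{n+1}$, estimate \eqref{eq:area} gives $|\det(q-p,q'-p)|\le e^{-n(\chi_1+\chi_2)+o(n)}$. By Proposition \ref{prop:separation}, the angle between the lines $pq$ and $pq'$ is therefore at most $e^{-n\chi+o(n)}$.

These bounds are summable in $n$. So the line $pq$ converges to a line $L(p)$ as $q\to p$, and for $q\in A_n$ the angle between the two is at most $e^{-n\chi+o(n)}$. Fix $0<\alpha<\chi/\chi_1=r_*-1$. Since $|q-p|=e^{-n\chi_1+o(n)}$, there is an integer $k$ with
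\begin{equation}\label{eq:tangent}
 \angle(q-p,L(p))\le k|q-p|^\alpha\qquad\text{for all }q\in\OO_F\setminus\{p\}.
\end{equation}

Let $G_k$ be the set of $p\in\OO_F$ for which some line satisfies \eqref{eq:tangent}. These sets are compact and increasing, and $\nu_F(G_k)>1-\epsilon$ for large $k$. For $p,q\in G_k$ we have $\angle(L(p),L(q))\le2k|p-q|^\alpha$. Hence the part of $G_k$ in a piece of high enough level is, after a rotation, the graph of a Lipschitz function $f$ on a compact subset of $\R$. If $f'$ denotes the slope of $L$, then
\[ |f(x')-f(x)-f'(x)(x'-x)|\le C|x'-x|^{1+\alpha},\qquad |f'(x')-f'(x)|\le C|x'-x|^\alpha . \]
By Whitney's extension theorem \cite[Chapter VI]{St}, this part lies on a $C^{1+\alpha}$ graph.

The finitely many parts of $G_k$ are at positive distance from each other. Keeping only the portions of each graph that are close to its own part, we cover $G_k$ by finitely many disjoint regular $C^{1+\alpha}$ arcs. Finitely many disjoint arcs do not separate the plane, so they can be joined one after another into a single embedded regular $C^{1+\alpha}$ arc.
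\end{proof}

The curve through the whole Cantor set needs only the bound $d<1$.

\begin{proof}[Proof of Theorem \ref{thm:param}(a)]
The two coordinate projections of $\OO_F$ have measure zero. After a scaling and a generic translation, $\OO_F$ therefore lies in the unit square and misses all lines of all dyadic grids. Let $K_n$ be the number of dyadic squares of side $2^{-n}$ that meet $\OO_F$; then $K_n\le2^{n(d+o(1))}$. For each such square $S$ choose a closed rectangle $R_S$ with sides parallel to the axes. We require that $\OO_F\cap S$ lies in the interior of $R_S$, and that $R_S$ lies in the interior of $S$ and in the interior of the rectangle of the parent square.

Mark the midpoints of the left and right sides of every rectangle. Inside $R_S$, join its left mark to the left mark of its first child, the right mark of each child to the left mark of the next, and the right mark of the last child to the right mark of $R_S$. We use disjoint polygonal arcs that otherwise avoid the children and the boundary of $R_S$. A bounded number of segments suffices: visit the upper row of children from left to right, return between the rows, and visit the lower row.

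If $S$ has side $2^{-n}$, allot to each of these segments the time $\tau_n=c\,(n+1)^{-2}/K_n$, where $c$ makes the total time $1$. Arrange the time intervals in the order of the construction. Each $R_S$ then corresponds to an interval of times, and the lengths of these intervals tend to zero. Traverse each segment by a rescaled copy of a fixed strictly increasing $C^\infty$ function that is flat at both ends. The remaining times correspond bijectively to nested sequences of rectangles, hence to the points of $\OO_F$. This defines a continuous injective curve $\gamma$ containing $\OO_F$.

The rectangles of level $n$ have total diameter at most $2^{1-n}K_n\to0$. So $\gamma$ is the integral of the sum of its velocities on the segments. These velocities are smooth bumps supported on intervals with disjoint interiors. For $1\le r<1/d$, a bump of level $n$ has $C^{r-1}$ norm at most $C2^{-n}\tau_n^{-r}$, which tends to zero. Their sum therefore converges in $C^{r-1}$, and $\gamma$ is $C^r$.
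\end{proof}

\section{Nonexistence of quasiarcs}

We now prove Theorem \ref{thm:quasiarc}. The obstruction is a pair of long, finely spaced rows of points that run side by side. We find such rows in $\OO_*$ and transfer them to $\OO_F$ by rigidity.

\begin{definition}
A \emph{$k$-ladder} in a metric space consists of distinct points $p_0,\dots,p_K$, $q_0,\dots,q_K$ such that, for all $1\le i,j\le K$,
\begin{align*}
 k\max\{|p_i-p_{i-1}|,|q_j-q_{j-1}|\}&\le|p_i-q_j|,\\
 k\max\{|p_0-q_0|,|p_K-q_K|\}&\le|p_0-p_K| .
\end{align*}
\end{definition}

\begin{lemma}\label{lem:noladder}
An arc of $C$-bounded turning contains no $k$-ladder with $k>2C$.
\end{lemma}

\begin{proof}
Suppose that it contains one, and write $[p,q]$ for the subarc between $p$ and $q$. If $[p_{i-1},p_i]$ met $[q_{j-1},q_j]$, we would have
\[ |p_i-q_j|\le C(|p_i-p_{i-1}|+|q_j-q_{j-1}|)<|p_i-q_j| . \]
So $\bigcup_i[p_{i-1},p_i]$ and $\bigcup_j[q_{j-1},q_j]$ are disjoint subarcs. A point of the arc between them belongs to both $[p_0,q_0]$ and $[p_K,q_K]$. Hence
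\[ |p_0-p_K|\le C(|p_0-q_0|+|p_K-q_K|)<|p_0-p_K| , \]
which is absurd.
\end{proof}

In this section we use the original coordinates, and write $x(p),y(p)$ for the coordinates of a point $p$. The maps $\Lambda$ and $F_*$ send $\OO_*$ into itself. So does $T$, because $\OO_*$ is the closure of the orbit of the origin and $TF_*^k(0)=F_*^{-k}(0)$. We have $F_*(0)=(1,y_1)$, and $y_1\ne0$ because otherwise the origin would have period two. Let $X=x\circ F_*$. Then
\[ \frac{\partial X}{\partial y}(0)=-1,\qquad A:=\frac{\partial X}{\partial x}(0)=-s_2(1,0)\ne0 . \]
The last fact is \cite[Lemma 10]{S}. It also follows by differentiating \eqref{eq:fixed}, which gives $(\mu-\lambda)s_2(1,0)=z_2(1,0)>0$.

Call $c_0,\dots,c_K\in\OO_*$ a \emph{chain} of length $K$ with \emph{step} $\sigma\ne0$ if
\[ 1<\frac{x(c_j)-x(c_{j-1})}{\sigma}<5\qquad(1\le j\le K). \]
Given a chain, put $c_j^m=F_*\Lambda^mc_j$. Since $\mu<|\lambda|$, as $m\to\infty$ we have
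\begin{equation}\label{eq:push}
 x(c_j^m)=1+A\lambda^m\big(x(c_j)+o(1)\big),\qquad y(c_j^m)=y_1+O(|\lambda|^m).
\end{equation}

\begin{lemma}\label{lem:chain}
There are chains of every length.
\end{lemma}

\begin{proof}
The points $0$ and $F_*(0)$ form a chain of length one. Given a chain of length $K$ with step $\sigma$, put
\[ c_j^+=F_*\Lambda^nc_j^m,\qquad c_j^-=F_*\Lambda^nTc_j^m . \]
By \eqref{eq:push} and the mean value theorem, as $m,n\to\infty$,
\begin{align*}
 x(c_j^\pm)-x(c_{j-1}^\pm)&=A^2\lambda^{m+n}\big(x(c_j)-x(c_{j-1})+o(1)\big),\\
 x(c_0^+)-x(c_0^-)&=(-2y_1+o(1))\mu^n .
\end{align*}
Let $\sigma'=A^2\lambda^{m+n}\sigma$. Since $1/|\lambda|<4.5/1.1$, for each large $n$ we can choose $m$ with
\[ 1.1\le|2y_1\mu^n/\sigma'|\le4.5 , \]
and this $m$ tends to infinity with $n$. For large $n$, depending on the sign of $y_1/\sigma'$, one of the sequences
\[ c_0^-,c_0^+,c_1^+,\dots,c_K^+\qquad\text{and}\qquad c_0^+,c_0^-,c_1^-,\dots,c_K^- \]
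is a chain of length $K+1$ with step $\sigma'$.
\end{proof}

\begin{proposition}\label{prop:ladder}
The set $\OO_*$ contains $k$-ladders for every $k$.
\end{proposition}

\begin{proof}
Let $H$ be a large integer, and take a chain of length $K=H^2$ with step $\sigma$. Put $p_j=\Lambda^nc_j^m$, $q_j=Tp_j$ and $\delta=|A\sigma\lambda^{m+n}|$. For each large $n$ choose $m$ with $H\delta\le|y_1|\mu^n\le5H\delta$. Again $m\to\infty$ with $n$.

By \eqref{eq:push}, for large $n$ the differences $x(p_j)-x(p_{j-1})$ all have the same sign and lie between $\delta$ and $5\delta$ in absolute value. Also $y(p_j)=y_1\mu^n+o(\delta)$. Therefore, for all $i,j$,
\[ |p_j-p_{j-1}|=|q_j-q_{j-1}|\le6\delta,\qquad |p_i-q_j|\ge H\delta, \]
\[ |p_j-q_j|\le11H\delta,\qquad |p_0-p_K|\ge H^2\delta . \]
These points form an $(H/11)$-ladder.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quasiarc}]
A nonempty relatively open subset of $\OO_F$ contains a piece. By \eqref{eq:coding} and Theorem \ref{thm:rigidity}, that piece is a bi-Lipschitz image of $\OO_*$. It therefore suffices to show that $\OO_*$ has no quasisymmetric embedding in an arc of bounded turning.

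Each inequality in the definition of a ladder compares two distances from a common point. So a quasisymmetric embedding maps a $k$-ladder to a $1/\vartheta(1/k)$-ladder. By Proposition \ref{prop:ladder}, the image of $\OO_*$ contains $k$-ladders for every $k$, and this contradicts Lemma \ref{lem:noladder}.

Thus every quasiarc meets $\OO_F$ in a closed nowhere dense subset, and the last claim follows from Baire's theorem.
\end{proof}

\begin{corollary}
For every $F\in W^s$, the points at which $\OO_F$ has a tangent line form a meagre subset of $\OO_F$. No everywhere differentiable curve with nonvanishing derivative contains $\OO_F$.
\end{corollary}

\begin{proof}
If $\OO_F$ has a tangent line at $p$, then there are an integer $k$ and a rational direction such that all secants from $p$ shorter than $1/k$ are within $\pi/4$ of that direction. A set of such points with the same $k$, the same direction and diameter less than $1/k$ lies on a Lipschitz graph. So the points with a tangent are covered by countably many Lipschitz graphs. The same decomposition, made in the parameter, covers a differentiable curve with nonvanishing derivative by countably many Lipschitz graphs. Both claims now follow from Theorem \ref{thm:quasiarc}.
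\end{proof}

\section{Nonexistence of smoother curves}

It remains to prove that the exponents $r_*$ and $1/d$ are optimal. Both proofs rely on Theorem \ref{thm:quasiarc}.

\begin{proof}[Proof of Theorem \ref{thm:measure}(b)]
We return to the setting of Section 4. We may assume that $r_*<r<2$ and that $\Gamma$ is a compact embedded arc. Suppose that $\nu_F(\Gamma)>0$. By martingale convergence there is a word $w$ as in Lemma \ref{lem:length} such that $p=\pi_F(w)\in\Gamma$ and
\begin{equation}\label{eq:density}
 2^n\nu_F(\Gamma\cap\OO_{w|n})\to1 .
\end{equation}
Let $l$ be an affine function with unit gradient that vanishes on the tangent line of $\Gamma$ at $p$. Then $|l(q)|\le C|q-p|^r$ for $q\in\Gamma$.

Let $\mathcal U$ and $\mathcal U'$ be the complex neighbourhoods of $Q$ of radii $\varrho$ and $\varrho/2$ in the maximum norm. For small $\varrho$, all the maps $\varphi_i^{(j)}$ are holomorphic on $\mathcal U$ and send it into $\mathcal U'$. Put $f_n=l\circ\Phi_{0,n}$ and $M_n=\sup_{\mathcal U}|f_n|$. On $Q$, \eqref{eq:jac} and Lemma \ref{lem:length} give
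\[ |\nabla f_n|\ge\frac{|\det\D\Phi_{0,n}|}{\|\D\Phi_{0,n}\|}\ge e^{-n\chi_2-o(n)} . \]
By Cauchy's estimate, $M_n\ge e^{-n\chi_2-o(n)}$. Consequently there are infinitely many $n$ with
\[ \sup_{\mathcal U'}|f_n|\ge M_{n+1}\ge e^{-\chi_2-1}M_n . \]
By Montel's theorem, along a subsequence of these $n$ the functions $f_n/M_n$ converge locally uniformly on $\mathcal U$ to a holomorphic function $f$. This limit is real on $Q$ and is not identically zero.

Let $\zeta\in\OO_*$. By \eqref{eq:density} and the uniform convergence $\pi_{R^nF}\to\pi_{F_*}$, there are points $\zeta^n\in\OO_{R^nF}$ with $\zeta^n\to\zeta$ and $\Phi_{0,n}(\zeta^n)\in\Gamma$. By Lemma \ref{lem:length} and $r\chi_1>\chi_2$,
\[ |f_n(\zeta^n)|\le e^{-nr\chi_1+o(n)}=o(M_n). \]
So $f$ vanishes on $\OO_*$.

If a real $C^1$ function vanishes on $\OO_*$, then so does its gradient. Otherwise a relatively open subset of $\OO_*$ would lie on a regular $C^1$ arc, contrary to Theorem \ref{thm:quasiarc}. By induction, all derivatives of $f$ vanish on $\OO_*$. Both components of $\mathcal U$ meet $\OO_*$, so $f\equiv0$. This is a contradiction.
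\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:param}(b)]
Suppose that $\gamma$ is $C^r$ and contains $\OO_F$. We may assume that $r=k+\alpha$ with an integer $k\ge1$ and $0<\alpha<1$. Let $Z$ be the zero set of $\gamma'$. The set $\OO_F\setminus\gamma(Z)$ is relatively open in $\OO_F$, and it is covered by countably many regular $C^1$ arcs. By Theorem \ref{thm:quasiarc} it is empty. Thus $\OO_F\subset\gamma(Z)$.

Divide $[0,1]$ into $M$ equal intervals. If one of them contains at least $k$ points of $Z$, then by Rolle's theorem each coordinate of each of $\gamma',\dots,\gamma^{(k)}$ vanishes somewhere in it. The image of that interval then has diameter at most $CM^{-r}$. Every other interval contains fewer than $k$ points of $Z$. So $\OO_F$ is covered by $kM$ sets of diameter at most $CM^{-r}$, for every $M$. Hence $d\le1/r$.
\end{proof}

\end{document}
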